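\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}
\newcommand\F{\mathbb F}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\spn[1]{\langle#1\rangle}
\newcommand\om{\omega}
\newcommand\chr{\operatorname{char}}

\title{The classification of finite projection monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite monoids generated by projections onto hyperplanes, over any field and in any dimension. In characteristic zero and dimension at least $3$, an irreducible one is, up to duality, a submonoid of a monoid of type $A$ or $B$, with a single exception: a monoid of order $986$ in dimension $3$. We then give applications to semireflection monoids and affine projection monoids.
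\end{abstract}

\tableofcontents

\section{Introduction}

Finite reflection groups were classified over $\R$ by Coxeter \cite{C} and over $\C$ by Shephard and Todd \cite{ST}. Fayers \cite{F} has recently begun the study of a non-invertible counterpart of these groups, and we start by recalling his definitions.

Let $V$ be a vector space of finite dimension $n$ over a field $\F$. A \emph{semireflection} is an endomorphism of $V$ whose fixed points form a hyperplane. If it is invertible it is a \emph{reflection}; otherwise it is an idempotent of nullity $1$, and is called a \emph{projection}. A \emph{semireflection monoid} is a monoid generated by semireflections, and a \emph{projection monoid} is one generated by projections. Such a monoid $M$ is \emph{irreducible} if $0$ and $V$ are its only invariant subspaces. Its \emph{dual} $M^*$ is the monoid of transposed maps on $V^*$. Two monoids are \emph{equivalent} if they are conjugate under a linear isomorphism.

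Fayers constructs two families $\cA_n$ and $\cB_n^t$ of finite irreducible projection monoids. He lists all finite irreducible projection monoids on $\C^2$ \cite[\S4]{F}, and shows that every one on $\R^3$ lies, up to equivalence and duality, in $\cA_3$ or $\cB_3^2$ \cite[\S5]{F}. We know of no classification beyond these two cases. For general finite matrix semigroups, recent work has concerned their size \cite{KR,S} and the problem of deciding finiteness \cite{AGLSW}.

In this paper we complete the classification. Theorem~\ref{irrthm} says that if $\chr\F=0$ and $n\geq3$, then a finite irreducible projection monoid lies, up to equivalence and duality, in $\cA_n$ or some $\cB_n^t$, unless it is one new monoid $\cE$. This monoid acts in dimension $3$ and requires a primitive cube root of unity, so over $\R$ there are no exceptions in any dimension. Finite projection monoids need not be completely reducible, so the irreducible case does not settle the general one. Our main result, Theorem~\ref{main}, has no irreducibility hypothesis: it determines exactly which sets of projections generate finite monoids in characteristic zero. In prime characteristic the answer is much simpler (Proposition~\ref{charp}).

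We work with a bipartite graph on the kernels and images of the generators. This is a version of the Graham--Houghton graph of semigroup theory \cite{G,H}, and the device of normalising along a spanning tree comes from there. We also borrow the language of gain graphs \cite{Z}. The main new step is to show that a certain subgraph, which we call a pump, almost always forces the monoid to be infinite.

Section~\ref{graphsec} sets up the graph, and Section~\ref{exsec} describes the examples. We prove the main theorem in Section~\ref{classsec}. Section~\ref{irrsec} treats irreducible projection and semireflection monoids, and Section~\ref{affsec} treats affine projection monoids.

\section{Projection monoids and graphs}\label{graphsec}

\subsection{Kernels, images and blocks}

We write $\spn X$ for the span of $X$ and $X^\perp$ for its annihilator. If $v\in V$ and $f\in V^*$ satisfy $f(v)\neq0$, we write $[v,f]$ for the projection
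\[
x\longmapsto x-\frac{f(x)}{f(v)}\,v,
\]
which has kernel $\spn v$ and image $f^\perp$.

Let $P$ be a finite set of projections, generating a monoid $M$. Choose one spanning vector for each line occurring as the kernel of an element of $P$, and one defining functional for each hyperplane occurring as an image. This gives sets $K\subset V$ and $I\subset V^*$, whose elements we simply call \emph{kernels} and \emph{images}. No two elements of $K$ are proportional, and likewise for $I$. We are free to rescale them.

Form a directed graph on $K\sqcup I$ with arrows
\[
f\to v\quad\text{if }[v,f]\in P,\qquad\qquad v\to f\quad\text{if }f(v)\neq0.
\]
We call its strongly connected components \emph{blocks}. Each block $B$ contains a non-empty set $K_B$ of kernels and a non-empty set $I_B$ of images. A block is \emph{terminal} if no arrow leaves it. Passing to the dual interchanges kernels and images and reverses all arrows.

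We say that $v$ and $f$ are \emph{adjacent}, or \emph{neighbours}, if they lie in the same block and $f(v)\neq0$. This makes each block a connected bipartite graph, and the \emph{degree} of a vertex always means its degree in this graph. The next lemma is proved by Fayers's argument for irreducible monoids \cite[\S2.3]{F}.

\begin{lemma}\label{complete}
If $M$ is finite and $v,f$ are adjacent, then $[v,f]\in M$.
\end{lemma}

\begin{proof}
Take a directed path $f=f_k\to v_k\to f_{k-1}\to\dots\to f_1\to v_1=v$. Since $f_i(v_{i+1})\neq0$, the projection $[v_{i+1},f_{i+1}]$ maps $f_i^\perp$ bijectively to $f_{i+1}^\perp$. So $m=[v_k,f_k]\cdots[v_1,f_1]$ has kernel $\spn v$ and image $f^\perp$. As $f(v)\neq0$, it acts invertibly on $f^\perp$, necessarily with finite order. Hence a power of $m$ equals $[v,f]$.
\end{proof}

Adding all these projections to $P$ does not change the blocks. It also does not change whether $M$ is finite, and if $M$ is finite it does not change $M$. \emph{So from now on we assume that $P$ contains $[v,f]$ for all adjacent $v,f$.} We write $M_B$ for the monoid generated by the projections belonging to a block $B$.

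\subsection{Gains}

The \emph{gain} of a closed walk $f_0,v_1,f_1,\dots,v_k,f_k=f_0$ in a block is $\prod_if_{i-1}(v_i)/f_i(v_i)$. It is unaffected by rescaling. We say that a block is \emph{cyclotomic} if all its gains are roots of unity. In that case, by arranging that $f(v)=1$ along a spanning tree, we may assume that all the non-zero values $f(v)$ within the block lie in a finite group $\mu\leq\F^\times$ containing $-1$.

\begin{lemma}\label{gain}
If $M_B$ is finite, then $B$ is cyclotomic.
\end{lemma}

\begin{proof}
Fix a determinant form $\Delta$ on $V$. The form $\Delta_f=\Delta(v,-,\dots,-)/f(v)$ on $f^\perp$ is independent of the choice of $v\notin f^\perp$. If $v$ is adjacent to $f$ and $g$, then $[v,g]:f^\perp\to g^\perp$ pulls $\Delta_g$ back to $\frac{f(v)}{g(v)}\Delta_f$. So the gain of the walk above is the determinant of $[v_k,f_k]\cdots[v_1,f_1]$ on $f_0^\perp$, and this map has finite order.
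\end{proof}

In prime characteristic there is no other obstruction.

\begin{propn}\label{charp}
Suppose $\chr\F>0$. Then $M$ is finite if and only if every block is cyclotomic.
\end{propn}

\begin{proof}
Suppose every block is cyclotomic, and rescale so that the values $f(v)$ within blocks lie in a finite subfield $\F_q$. Expanding a product of elements of $P$ gives the identity plus a sum of terms
\[
x\longmapsto\pm\frac{f_2(v_1)\cdots f_k(v_{k-1})}{f_1(v_1)\cdots f_k(v_k)}\,f_1(x)\,v_k\qquad\text{with }[v_i,f_i]\in P.
\]
A non-zero term gives a directed walk $f_1\to v_1\to f_2\to\cdots$, which changes block only boundedly often. So each term is an $\F_q$-multiple of one of finitely many fixed maps, and $M$ lies in a finite-dimensional $\F_q$-space. The converse is Lemma~\ref{gain}.
\end{proof}

\emph{For the rest of the paper we assume that $\chr\F=0$.}

\subsection{Irreducibility}

\begin{lemma}\label{irr}
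Suppose $P\neq\emptyset$. Then $M$ is irreducible if and only if there is only one block, $K$ spans $V$ and $I$ spans $V^*$.
\end{lemma}

\begin{proof}
A subspace $W$ is invariant for $[v,f]$ precisely when $v\in W$ or $f(W)=0$. So $I^\perp$ is invariant, and so is $\spn{K_B}$ for a terminal block $B$. If $M$ is irreducible, these subspaces are $0$ and $V$ respectively. Then every image is non-zero on an element of $K_B$, and so lies in $B$.

Conversely, suppose the three conditions hold and $W\neq0$ is invariant. Some image is non-zero on $W$. By following arrows from this image we find that $K\subset W$, so $W=V$.
\end{proof}

None of this proof uses the assumption made after Lemma~\ref{complete}, so it applies to any finite generating set of projections.

\section{Examples}\label{exsec}

We write $e_i$ for the standard basis vectors of a coordinate space and $x_i$ for the coordinate functions.

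\subsection{Types $A$ and $B$}

We recall the two families from \cite[\S3]{F}. The monoid $\cA_n$ acts on the hyperplane $x_0+\dots+x_n=0$ in $\F^{n+1}$, and is generated by the projections $[e_i-e_j,x_i]$ for $i\neq j$. It lies in the finite monoid $\tilde\cA_n$ of maps induced by arbitrary functions from $\{e_0,\dots,e_n\}$ to itself.

Given a subgroup $\mu\leq\F^\times$ of order $t$, the monoid $\cB_n^t$ acts on $\F^n$, and is generated by the projections $[e_i,x_i]$ and $[e_i-ze_j,x_i]$ for $i\neq j$ and $z\in\mu$. It lies in the finite monoid $\tilde\cB_n^t$ of matrices with entries in $\mu\cup\{0\}$ and at most one non-zero entry in each column.

\subsection{A sporadic example}

Suppose $\F$ contains a primitive cube root of unity $\om$. In $\F^3$ put
\[
u=e_1+e_2+e_3,\qquad\phi=x_1+\om x_2+\om^2x_3,
\]
so that $\phi(u)=0$. Let $\cE$ be the monoid generated by the nine projections
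\[
[e_i,x_i],\qquad[u,x_i],\qquad[e_i,\phi]\qquad(i=1,2,3).
\]
Its graph consists of three paths $u,x_i,e_i,\phi$ joining $u$ to $\phi$. Cyclic permutations of the coordinates normalise $\cE$. A transposition replaces $\om$ with $\om^2$, so up to equivalence the choice of $\om$ does not matter.

\begin{propn}\label{sporadic}
$\cE$ is irreducible, self-dual and finite, of order $986$.
\end{propn}

\begin{proof}
Irreducibility follows from Lemma~\ref{irr}. The values of $x_1,x_2,x_3,\phi$ on $e_1,e_2,e_3,u$ form the matrix
\[
\begin{pmatrix}1&0&0&1\\0&1&0&1\\0&0&1&1\\1&\om&\om^2&0\end{pmatrix}.
\]
Multiplying row $i$ by $\om^{i-1}$ and column $i$ by $\om^{1-i}$ for $i=1,2,3$ gives its transpose. So $\cE$ is self-dual, by an equivalence matching $\spn{e_i}$ with $\spn{x_i}$.

Let $\mu_6=\{\pm1,\pm\om,\pm\om^2\}$, and let $\ell_1=(0,1,-\om^2)$, $\ell_2=(-\om^2,0,1)$, $\ell_3=(1,-\om^2,0)$, so that $\ell_i$ spans $\phi^\perp\cap x_i^\perp$. Let $\Omega$ be the set of $\mu_6$-multiples of the ten vectors $e_i$, $e_i+e_j$, $u$, $\ell_i$. For $\{i,j,k\}=\{1,2,3\}$, the generators act as follows.
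\begin{itemize}
\item $[e_i,x_i]$ preserves the set $\{0,1\}^3$, fixes $\ell_i$, and sends $\ell_j$ into $\mu_6e_k$.
\item $[u,x_i]$ sends each $y\in\{0,1\}^3$ to $y$ or $-(u-y)$, fixes $\ell_i$, and sends $\ell_j$ into $\mu_6\ell_i$.
\item $[e_i,\phi]$ fixes $u,\ell_1,\ell_2,\ell_3$, kills $e_i$, sends $e_j$ and $e_i+e_j$ into $\mu_6\ell_k$, and sends $e_j+e_k$ to $u$.
\end{itemize}
So the finite spanning set $\Omega\cup\{0\}$ is invariant, and $\cE$ is finite.

Next we count elements of rank $2$. For adjacent $v,f$, the natural map $f^\perp\to V/\spn v$ is an isomorphism, whose inverse is induced by $[v,f]$. The elements of rank $2$ with kernel $v$ and image $f$ correspond to the isomorphisms $V/\spn v\to f^\perp$ obtained by composing these maps along walks. So there are $16|\Gamma|$ elements of rank $2$, where $\Gamma$ is the group of automorphisms of $\phi^\perp$ given by closed walks at $\phi$. This group is generated by $T_{12},T_{23},T_{31}$, where $T_{ij}=[e_j,\phi][u,x_j][e_i,x_i]$, and we have $T_{31}T_{23}T_{12}=1$. Now $T_{12}$ maps $u\mapsto-\ell_3\mapsto-\om^2u$. So by symmetry each generator has square $-\om^2$ and fourth power $\om$. The three maps $\om^{-1}T_{ij}$ have square $-1$ and product $1$, so they generate a quaternion group $Q_8$. Hence $\Gamma=Q_8\times\{1,\om,\om^2\}$, and there are $384$ elements of rank $2$.

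The list above shows that the orbit of $e_3$ meets all ten lines through $\Omega$. The element $[e_1,x_1]T_{12}^2[e_1,\phi]$ multiplies $e_3$ by $-\om^2$, so the orbit is $\Omega\cup\{0\}$. Dually, the orbit of $x_3$ consists of $0$ and the $\mu_6$-multiples of ten pairwise non-proportional functionals. Multiplying the map $[e_1,x_1][e_2,x_2]:x\mapsto x_3e_3$ on both sides therefore gives $10\cdot10\cdot6=600$ elements of rank $1$. There are no others, since any element of rank $1$ must preserve both orbits. Including $0$ and $1$, we obtain $384+600+2=986$ elements.
\end{proof}

\subsection{Four types of block}

Suppose every kernel in a block $B$ has degree at most $2$. Then we regard $B$ as a connected multigraph $G_B$ with vertex set $I_B$. The kernels of degree $2$ are its \emph{edges}, and those of degree $1$ are its \emph{half-edges}. We write $L_B$ for the span of the edges.

\begin{lemma}\label{relation}
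In this situation, suppose $\sum_{f\in I_B}\lambda_ff$ vanishes on $K_B$, with the $\lambda_f$ not all zero. Then every $\lambda_f$ is non-zero, the $\lambda_f$ are unique up to a common factor, and there are no half-edges. After rescaling, every $\lambda_f$ equals $1$ and the two non-zero values on each edge are $1$ and $-1$.
\end{lemma}

\begin{proof}
An edge $v$ joining $f$ to $g$ gives $\lambda_ff(v)+\lambda_gg(v)=0$, and a half-edge at $f$ gives $\lambda_f=0$. Now use the connectedness of $G_B$.
\end{proof}

Say that a block $B$ is \emph{non-degenerate} if $V=\spn{K_B}\oplus I_B^\perp$. Then $M_B$ fixes the second summand pointwise, and we can view it as a monoid on the first. We call $B$
\begin{itemize}
\item \emph{graphic} if it is cyclotomic, all its kernels have degree at most $2$, and $L_B\cap I_B^\perp=0$;
\item \emph{cographic} if the corresponding block of the dual is graphic;
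\item \emph{planar} if it is cyclotomic and non-degenerate, with $\dim\spn{K_B}=2$;
\item \emph{sporadic} if it is non-degenerate and $M_B$, acting on $\spn{K_B}$, is equivalent to $\cE$.
\end{itemize}

If $B$ is cographic and $K_B$ is linearly independent, then there are functionals $\phi_v$ for $v\in K_B$, with $\phi_v(w)=\delta_{vw}$, such that
\begin{equation}\label{coords}
f=f(v)\phi_v+f(w)\phi_w\quad\text{whenever the neighbours of $f\in I_B$ are exactly $v$ and $w$.}
\end{equation}
To obtain them, choose a complement to $K_B^\perp$ in $V^*$ containing all the images of degree $2$ in $B$, and take the basis of this complement dual to $K_B$.

\begin{propn}\label{blockfinite}
If $B$ is graphic, cographic, planar or sporadic, then $M_B$ is finite.
\end{propn}

\begin{proof}
Suppose $B$ is graphic. Given $x\in V$, think of the number $f(x)$ as placed at the vertex $f$ of $G_B$. If $v$ is an edge from $f$ to $g$, then $[v,f]$ removes the number at $f$, multiplies it by an element of $\mu$ and adds it to the number at $g$. If $w$ is a half-edge at $f$, then $[w,f]$ removes the number at $f$, and subtracts $f(x)/f(w)$ times $w$ from $x$. We record this multiple by depositing it permanently at $w$.

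After any product $m$ of generators, each of the original numbers has been multiplied by an element of $\mu$ and has ended up at a vertex or a half-edge. So there are only finitely many possibilities for the values $f(mx)$ and the totals $c_w$ deposited at the half-edges. The vector $mx-x+\sum_wc_ww$ lies in $L_B$, so it is determined by the values of the images on it. Hence every orbit of $M_B$ is finite, and so is $M_B$. The cographic case is dual.

Suppose $B$ is planar. Choose a determinant form $\Delta$ on $\spn{K_B}$, and write $f=\Delta(-,y_f)$ there for each $f\in I_B$. Then $[v,f]y_g=\frac{g(v)}{f(v)}y_f$, so the spanning set $\{0\}\cup\bigcup_f\mu y_f$ is invariant. The sporadic case is Proposition~\ref{sporadic}.
\end{proof}

So planar blocks are the finite irreducible projection monoids in dimension $2$. Over $\C$ they are listed explicitly in \cite[\S4]{F}.

\section{Classification of finite projection monoids}\label{classsec}

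A \emph{pump} of length $k\geq1$ consists of a directed path
\[
v_0\to f_1\to v_1\to f_2\to\dots\to v_{k-1}\to f_k
\]
from a kernel to an image, together with two neighbours $g_1,g_2$ of $v_0$ and two neighbours $w_1,w_2$ of $f_k$, all of these vertices being distinct. The pump is \emph{internal} if $v_0$ and $f_k$ lie in the same block, and \emph{external} otherwise.

\begin{thm}\label{main}
Suppose $\chr\F=0$, and $M$ is generated by a finite set of projections. Then $M$ is finite if and only if every block is graphic, cographic, planar or sporadic, and there is no external pump.
\end{thm}

We prove the `only if' part in Sections~\ref{foursec}--\ref{nopumpsec}, and the `if' part in Section~\ref{gluesec}.

\subsection{Four semireflections}\label{foursec}

We will use the following observation about non-zero vectors $u,u'$ and non-zero functionals $h,h'$.
\begin{quote}
$(\dagger)$ If the maps $x\mapsto x-h(x)u$ and $x\mapsto x-h'(x)u'$ are invertible and generate a finite group, then $u,u'$ are proportional if and only if $h,h'$ are.
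\end{quote}
Indeed, if $\spn u=\spn{u'}$, then by Maschke's Theorem this line has an invariant complement, which must equal both $h^\perp$ and $h'^\perp$. The converse is dual.

\begin{lemma}\label{four}
Suppose $u_1,u_2$ are distinct non-zero vectors in a finite-dimensional space $H$, and $h_1,h_2$ are distinct non-zero functionals on $H$. Suppose the four maps $s_{ij}:x\mapsto x-h_j(x)u_i$ generate a finite monoid. Then $u_1,u_2$ are proportional, $h_1,h_2$ are proportional, and $h_j(u_i)\neq0$ for all $i,j$.
\end{lemma}

\begin{proof}
The determinant $a_{ij}=1-h_j(u_i)$ of $s_{ij}$ is zero or a root of unity. It is not $1$, because then $s_{ij}$ would be a transvection, of infinite order. By duality, it remains to obtain a contradiction from the assumption that $h_1,h_2$ are linearly independent.

By $(\dagger)$, each row of the matrix $(a_{ij})$ contains a zero. So does each column. For if, say, $a_{11}a_{21}\neq0$, then $u_1,u_2$ are proportional by $(\dagger)$; but also $a_{12}=a_{22}=0$, so that $h_2(u_1)=h_2(u_2)=1$ and $u_1=u_2$. After relabelling we may therefore assume $a_{12}=a_{21}=0$. Put $a=a_{11}$ and $b=a_{22}$.

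Suppose $a=b=0$, and choose $x$ with $h_1(x)=0$ and $h_2(x)=1$. Then $s_{21}s_{12}x=x+(u_2-u_1)$, and $u_2-u_1$ is fixed by every $s_{ij}$. So the orbit of $x$ is infinite, a contradiction.

By symmetry we may now assume $a\neq0$. Pass to the quotient $H/(h_1^\perp\cap h_2^\perp)$, with coordinates $(h_1,h_2)$. There $u_1=(1-a,1)$ and $u_2=(1,1-b)$, and
\[
s_{11}=\begin{pmatrix}a&0\\-1&1\end{pmatrix},\qquad s_{12}=\begin{pmatrix}1&a-1\\0&0\end{pmatrix},\qquad s_{21}=\begin{pmatrix}0&0\\b-1&1\end{pmatrix}.
\]
The map $s_{11}^k$ sends $(1,0)$ to $\bigl(a^k,-\frac{1-a^k}{1-a}\bigr)$. So $s_{12}s_{21}s_{11}^k$ multiplies $(1,0)$ by
\[
1+\tau a^k,\qquad\text{where }\tau=(1-a)(1-b)-1.
\]
This number must be zero or a root of unity for every $k$. Embed $\mathbb Q(a,b)$ in $\C$, and average the inequality $|1+\tau a^k|^2\leq1$ over the distinct powers of $a$. Since $a\neq1$, we get $1+|\tau|^2\leq1$, so $\tau=0$. But then $b\neq0$, and $u_1,u_2$ are proportional in the quotient. Now $s_{11}$ and $s_{22}$ contradict $(\dagger)$.
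\end{proof}

\subsection{Pumps}

Call a pump \emph{minimal} if there is no shorter pump which starts in the same block as it and ends in the same block as it.

\begin{lemma}\label{clean}
In a minimal pump, the only non-zero values among the $f_j(v_i)$, $g_j(v_i)$ and $f_j(w_i)$ are $f_i(v_i)$, $f_{i+1}(v_i)$, $g_j(v_0)$ and $f_k(w_i)$.
\end{lemma}

\begin{proof}
If $f_j(v_i)\neq0$ with $j>i+1$, then the arrow $v_i\to f_j$ shortens the path. If $f_j(v_i)\neq0$ with $j<i$, then $f_j$ and $v_i$ lie in one block, so there is an arrow $f_j\to v_i$ which shortens the path. If $g_j(v_i)\neq0$ with $i\geq1$, then $v_i$ lies in the block of $v_0$, and there is a shorter pump starting at $v_i$, using its neighbours $g_j$ and $f_i$. The case of $f_j(w_i)$ with $j<k$ is dual to this.
\end{proof}

Given a minimal pump, rescale its vertices so that
\[
f_i(v_i)=g_j(v_0)=f_k(w_i)=1,\qquad f_{i+1}(v_i)=-1.
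\]
Define
\[
H=\{f_1,\dots,f_k\}^\perp,\qquad u_i=v_0+\dots+v_{k-1}+w_i,\qquad h_j=g_j|_H.
\]
By Lemma~\ref{clean} we have $u_i\in H$ and
\begin{equation}\label{pairing}
h_j(u_i)=1+g_j(w_i).
\end{equation}
Clearly $u_1\neq u_2$. Also $h_1\neq h_2$: if $g_1-g_2=\sum_jc_jf_j$, then evaluating at $v_0,v_1,\dots$ in turn shows that every $c_j$ is zero, so that $g_1=g_2$. Finally, apply
\[
[w_i,f_k][v_{k-1},f_{k-1}]\cdots[v_1,f_1][v_0,g_j]
\]
to $x\in H$. The successive factors subtract $g_j(x)$ times $v_0,v_1,\dots,v_{k-1},w_i$. So this element of $M$ acts on $H$ as $s_{ij}$. Hence Lemma~\ref{four} applies whenever $M$ is finite and the $u_i$ and $h_j$ are non-zero.

\begin{lemma}\label{someedge}
If $M$ is finite, then every minimal pump has $g_j(w_i)\neq0$ for some $i,j$. In particular, there is no external pump.
\end{lemma}

\begin{proof}
Otherwise $h_j(u_i)=1$ for all $i,j$ by \eqref{pairing}. Then $h_1,h_2$ are proportional by Lemma~\ref{four}, and hence equal, a contradiction. For the second statement, note that an arrow $w_i\to g_j$ puts the whole pump in one block.
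\end{proof}

\begin{propn}\label{planar}
Suppose $M$ is finite, and a block $B$ contains adjacent vertices $v,f$ which both have degree at least $3$. Then $B$ is planar.
\end{propn}

\begin{proof}
Any two further neighbours $g_1,g_2$ of $v$ and any two further neighbours $w_1,w_2$ of $f$ give a pump of length $1$. Here $u_i=v+w_i$ and $h_j$ are non-zero, since distinct vertices are not proportional. By Lemma~\ref{four}, the vectors $v,w_1,w_2$ are linearly dependent, and so are $f,g_1,g_2$. So the neighbours of $f$ span a plane $U\leq V$, and the neighbours of $v$ span a plane $U'\leq V^*$. The matrix of values of $f,g_1$ on $v,w_1$ has determinant $-h_1(u_1)\neq0$, so $U$ and $U'$ are perfectly paired.

We claim that if $g$ is a neighbour of $v$, then every neighbour of $g$ lies in $U$. Since $g$ is non-zero on $U$, it kills at most one of $v,w_1,w_2$. So $g$ has two neighbours in $U$. This proves the claim if $g$ has degree $2$. If $g$ has larger degree, then the first paragraph, applied to $v$ and $g$, shows that the neighbours of $g$ span a plane, which must be $U$.

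It follows that every kernel in $B$ not killed by $U'$ lies in $U$. Dually, every image in $B$ not killing $U$ lies in $U'$. As $B$ is connected, $K_B\subset U$ and $I_B\subset U'$. Together with Lemma~\ref{gain}, this shows that $B$ is planar.
\end{proof}

\begin{propn}\label{exceptional}
Suppose $M$ is finite, and a block $B$ contains a kernel and an image which both have degree at least $3$, but no such adjacent pair. Then $B$ is sporadic.
\end{propn}

\begin{proof}
A shortest path between the two given vertices extends to an internal pump. Take a minimal pump in $B$. It has length $k\geq2$, and all neighbours of $v_0$ and $f_k$ have degree at most $2$. So each $g_j$ is adjacent to at most one $w_i$, and each $w_i$ to at most one $g_j$. By Lemma~\ref{someedge} we may relabel so that
\[
g_1(w_2)=g_2(w_1)=0,\qquad g_1(w_1)=-a\neq0,\qquad g_2(w_2)=-b.
\]
The path $v_0\to g_1\to w_1\to f_k$, with the neighbours $f_1,g_2$ and $v_{k-1},w_2$, is a pump of length $2$. So $k=2$.

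By \eqref{pairing} we have $h_1(u_2)=h_2(u_1)=1$, so Lemma~\ref{four} applies. It gives $(1-a)(1-b)=1$. Hence $b\neq0$ and $a^{-1}+b^{-1}=1$. Now $a$ and $b$ are the determinants of $s_{11}$ and $s_{22}$, so they are roots of unity. Therefore $a^{-1}=-\om$ and $b^{-1}=-\om^2$ for a primitive cube root of unity $\om$.

The matrix of values of $f_1,g_1,g_2$ on $v_1,w_1,w_2$ is diagonal and invertible. Since $h_1,h_2$ are proportional, $f_1,f_2,g_1,g_2$ are linearly dependent, and so $f_2\in\spn{f_1,g_1,g_2}$. Since $u_1,u_2$ are proportional, $v_0\in\spn{v_1,w_1,w_2}$. We have already found two neighbours of each of $f_1,g_1,g_2$. So any further kernel in $B$ is killed by these three images, and hence by $f_2$. Dually, any further image in $B$ kills $v_0,v_1,w_1,w_2$. So $B$ consists of just these eight vertices, and is non-degenerate.

Take $(-f_1,g_1,g_2)$ as coordinates on $\spn{K_B}$. Then $v_0=(1,1,1)$, the vectors $v_1,w_1,w_2$ span the axes, and $f_2=x_1-a^{-1}x_2-b^{-1}x_3=x_1+\om x_2+\om^2x_3$. So we have the monoid $\cE$.
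\end{proof}

\subsection{Blocks without pumps}\label{nopumpsec}

\begin{propn}\label{graphic}
Suppose $M_B$ is finite and every kernel in $B$ has degree at most $2$. Then $B$ is graphic or cographic. If $I_B$ is linearly independent, and in particular if $B$ has a half-edge, then $B$ is graphic.
\end{propn}

\begin{proof}
The block is cyclotomic by Lemma~\ref{gain}. Put $N=I_B^\perp$.

First suppose $I_B$ is linearly independent; by Lemma~\ref{relation} this holds if there is a half-edge. For $f\in I_B$ let $W_f=(I_B\setminus\{f\})^\perp$, which contains $N$ with codimension $1$. If $v$ is an edge from $f$ to $g$, then $[v,f]:W_f\to W_g$ and $[v,g]:W_g\to W_f$ are mutually inverse and fix $N$ pointwise. So the closed walks in $G_B$ at a vertex $f$ give a finite group acting on $W_f$ and preserving $N$. By Maschke's Theorem there is an invariant line $Y_f$ complementary to $N$ in $W_f$. Transporting it along walks gives a well-defined line $Y_g\leq W_g$, complementary to $N$, for every $g\in I_B$. If $v$ joins $g$ to $g'$ and $0\neq x\in Y_g$, then $x-[v,g]x$ is a non-zero multiple of $v$, so $v\in Y_g+Y_{g'}$. Hence $L_B\leq\sum_gY_g$. This sum meets $N$ trivially, so $B$ is graphic.

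Now suppose $I_B$ is linearly dependent. Rescale as in Lemma~\ref{relation}, so that $\sum_ff=0$ and each edge is oriented by its values $1,-1$. A linear combination of edges lies in $N$ precisely when its coefficients form a circulation on $G_B$. So $L_B\cap N$ is spanned by the signed sums $z_C$ of the edges of the cycles $C$ in $G_B$.

If $C$ misses a vertex, then its vertices are linearly independent, by Lemma~\ref{relation}. The previous case, applied to the block formed by $C$ alone, gives $z_C=0$. Note that $|I_B|\geq3$, because distinct images are not proportional. So a cycle of length $2$ would give two proportional kernels, and therefore $G_B$ is a simple graph. If $G_B$ is not itself a cycle, then any cycle through all the vertices has a chord, and so is the sum of two cycles which each miss a vertex. So every $z_C$ is zero, and $B$ is graphic.

Finally suppose $G_B$ is a cycle. Then every image has degree $2$. By Lemma~\ref{relation}, any element of $\spn{I_B}$ vanishing on $K_B$ is a multiple of $\sum_ff=0$. So $B$ is cographic.
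\end{proof}

\subsection{Putting blocks together}\label{gluesec}

\begin{propn}\label{glue}
Suppose $M_B$ is finite for every block $B$, and there is no external pump. Then $M$ is finite.
\end{propn}

\begin{proof}
Call a kernel $v$ \emph{active} if there is a directed path to $v$, possibly with no arrows, from a kernel which has two neighbours off the path. Dually, call an image \emph{sensitive} if there is a directed path from it to an image which has two neighbours off the path. We need two facts.
\begin{enumerate}
\item[(a)] If a kernel is not active, then it has degree $1$ and all the kernels in its block have degree at most $2$. The dual statement holds for an image which is not sensitive.
\item[(b)] If $v\to f$ is an arrow between different blocks and $v$ is active, then $f$ is not sensitive, and all the kernels in the block of $f$ are active.
\end{enumerate}
For (a), a kernel of degree at least $2$ is active by the trivial path, and a kernel of degree at least $3$ makes every kernel in its block active by a shortest path. For (b) we concatenate paths, noting that a directed path never returns to a block it has left; if $f$ were sensitive we would obtain an external pump.

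A \emph{run} from $x$ is a sequence $x=x^0,x^1,\dots$ with $x^i=p_ix^{i-1}$ and $p_i\in P$. Say that step $i$ \emph{uses} $v$ if $p_i$ has kernel $v$ and $x^i\neq x^{i-1}$. We prove the following claim, which implies the proposition, by induction on the number of blocks. It is trivial when there are none.

\smallskip
\noindent\textbf{Claim.} \emph{For each $x\in V$, all runs from $x$ stay in a fixed finite set, and there is a bound on the number of steps in such a run which use inactive kernels.}
\smallskip

Let $B$ be a terminal block. Removing $B$ preserves the hypotheses, and does not change which of the other kernels are active. The projections outside $B$ fix $\spn{K_B}$ pointwise. So if we omit from a run the steps belonging to $B$, we get a run for the other blocks, with the same displacements at the remaining steps. By induction this run stays in a fixed finite set $Y$, and uses inactive kernels boundedly often.

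Cut the original run at the steps which use an inactive kernel outside $B$. This leaves a bounded number of segments. So it is enough to prove, for a segment starting at a given point $z$, that it stays in a finite set depending only on $z$ and $Y$, and that it uses inactive kernels of $B$ boundedly often. Each point of the segment has the form $z+e+c$, where $e$ and $c$ are the total displacements since $z$ due to steps outside and inside $B$ respectively. Here $c\in\spn{K_B}$, while $e$ lies in the finite set $Y-Y$ and is a linear combination of active kernels outside $B$.

\emph{Suppose there is no arrow into $B$ from an active kernel outside $B$.} Then $I_B$ kills $e$. So the points $z+c$ form a run for the finite monoid $M_B$. If $B$ has inactive kernels, then by (a) the graph $G_B$ is defined and they are half-edges. The number of $f\in I_B$ with $f(z+c)\neq0$ then never increases, and it decreases whenever a half-edge is used. So there are at most $|I_B|$ such uses.

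\emph{Suppose instead that there is such an arrow.} By (b) all kernels in $B$ are active, and by (a) and (b) all images in $B$ have degree at most $2$, with at least one having degree $1$. The duals of Lemma~\ref{relation} and Proposition~\ref{graphic} show that $K_B$ is linearly independent and $B$ is cographic. Take functionals $\phi_v$ as in \eqref{coords}, and put $\gamma_v=\phi_v(z+c)$. These numbers determine $c$, and a step $[v,f]$ in $B$ changes only $\gamma_v$.
\begin{itemize}
\item If $f$ has a second neighbour $w$, then $f$ is sensitive, so $f(e)=0$ by (b). The new value of $\gamma_v$ is $-\gamma_wf(w)/f(v)$, which lies in $\mu\gamma_w$.
\item If $f$ has degree $1$, then the new value of $\gamma_v$ is $\phi_v(z)-f(z+e)/f(v)$, which lies in a fixed finite set.
\end{itemize}
So each $\gamma_v$ is always a $\mu$-multiple of an element of a fixed finite set. This proves the claim.
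\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $M$ is finite. There is no external pump, by Lemma~\ref{someedge}. A block containing both a kernel and an image of degree at least $3$ is planar or sporadic, by Propositions~\ref{planar} and~\ref{exceptional}. Any other block is graphic or cographic, by Proposition~\ref{graphic} or its dual. The converse follows from Propositions~\ref{blockfinite} and~\ref{glue}.
\end{proof}

\section{Irreducible monoids}\label{irrsec}

\subsection{Projection monoids}

\begin{thm}\label{irrthm}
Suppose $\chr\F=0$ and $n\geq3$, and $M$ is an irreducible projection monoid on $\F^n$. Then $M$ is finite if and only if one of the following holds.
\begin{enumerate}
\item $M$ or $M^*$ is equivalent to a submonoid of $\cA_n$, or of $\cB_n^t$ for some $t$.
\item $n=3$, $\F$ contains a primitive cube root of unity, and $M$ is equivalent to $\cE$.
\end{enumerate}
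In particular, if $\F=\R$ then $M$ is finite if and only if $M$ or $M^*$ is equivalent to a submonoid of $\cA_n$ or $\cB_n^2$.
\end{thm}

\begin{proof}
The monoids listed are finite. Conversely, suppose $M$ is finite. By Lemma~\ref{irr} there is a single block, and both $K$ and $I$ are spanning sets. The block is not planar, because $n\geq3$. If it is sporadic, then (2) holds. So by Theorem~\ref{main} and duality we may assume it is graphic.

If $I$ is linearly independent, use it as a system of coordinates. Every kernel is then proportional to $e_i$ or to $e_i-ze_j$ with $z\in\mu$, so $M\leq\cB_n^{|\mu|}$. If $I$ is linearly dependent, then by Lemma~\ref{relation} we have $|I|=n+1$, and after rescaling the images identify $V$ with the hyperplane $\sum_ix_i=0$ in $\F^{n+1}$. Every kernel has the form $e_i-e_j$, so $M\leq\cA_n$.
\end{proof}

\begin{rmks}\leavevmode
\begin{enumerate}
\item The theorem gives an explicit list. A projection in $M$ has the kernel of its rightmost factor and the image of its leftmost factor, so $M$ determines $K$ and $I$ up to rescaling. Conversely, in the finite irreducible case the matrix $(f(v))$ determines $M$ up to equivalence. So the irreducible projection submonoids of $\cA_n$ correspond, up to equivalence, to the connected simple graphs on $n+1$ vertices, up to isomorphism. Those of $\cB_n^t$ come from the sets of lines $\spn{e_i}$ and $\spn{e_i-ze_j}$ which span $\F^n$ and define a connected graph on $\{1,\dots,n\}$. Two such sets give equivalent monoids precisely when they differ by permuting and rescaling coordinates.
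\item The two cases of the theorem are disjoint, because $\cE$ has both a kernel and an image of degree $3$.
\item We have not used the result for $\R^3$ in \cite{F}. In fact the last lemma of \cite[\S5]{F} needs a small amendment. The three coordinate planes and the kernels $(1,1,1)$, $(1,-1,0)$, $(0,0,1)$ give a finite irreducible cographic monoid, which that lemma excludes. The theorem stated there is correct, as a special case of Theorem~\ref{irrthm}.
\end{enumerate}
\end{rmks}

\subsection{Semireflection monoids}

Suppose finitely many reflections and projections are given, and let $\Gamma$ be the group generated by the reflections. The monoid they all generate is finite precisely when $\Gamma$ is finite and the $\Gamma$-conjugates of the projections generate a finite monoid. So Theorem~\ref{main} reduces the finiteness question for semireflection monoids to the one for reflection groups. In the irreducible case we can say more.

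\begin{thm}\label{semi}
Suppose $\chr\F=0$ and $n\geq3$, and $M$ is a finite irreducible semireflection monoid on $\F^n$ which is not a group. Then either $M$ is equivalent to $\cE$, or one of $M$ and $M^*$ is equivalent to a submonoid of $\tilde\cA_n$, of some $\tilde\cB_n^t$, or (when $n=3$) of $\pm\tilde\cA_3$.
\end{thm}

\begin{proof}
Let $P$ be the set of all projections in $M$. The reflections in $M$ permute $P$ by conjugation, so they permute the blocks. The sum of the spaces $\spn{K_B}$ over the terminal blocks $B$ is invariant for $M$, so equals $V$. Hence every image lies in a terminal block, and so every block is terminal. Also $I^\perp$ is invariant, so is zero. It follows that $V=\bigoplus_B\spn{K_B}$, and the reflections generate a group permuting the summands transitively.

Suppose there are several blocks. Then some reflection $r$ moves a summand, and $r-1$ is injective on that summand. So all the summands are lines, and $M$ preserves their union. Otherwise $P$ generates an irreducible monoid, and we apply Theorem~\ref{irrthm}. Replacing $M$ with $M^*$ if necessary, we are left with three cases.

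\emph{$M$ preserves the union of the coordinate axes.} This covers the case of several blocks. It also covers type $B$, where the reflections permute the coordinate hyperplanes. By irreducibility we can rescale so that each $e_i$ lies in the orbit $Me_1$. Suppose $me_i=ce_j$ with $m\in M$ and $c\neq0$, and choose $m'\in M$ with $m'e_j=c'e_1\neq0$. Then $c'$ and $cc'$ are eigenvalues of elements of $M$, so $c$ is a root of unity. Hence $M\leq\tilde\cB_n^t$ for some $t$.

\emph{Type $A$.} We argue as in \cite[\S3.1]{F}. A reflection in $M$ permutes the hyperplanes $x_i=0$, whose only relation is $\sum_ix_i=0$. So it has the form $\lambda\sigma$ for a scalar $\lambda$ and a permutation $\sigma$, and $\lambda^{-1}$ is an eigenvalue of $\sigma$ with multiplicity $n-1$. If $\lambda\neq1$, then each non-trivial cycle of $\sigma$ contributes at most $1$ to this multiplicity, so $n-1\leq(n+1)/2$. This forces $n=3$, with $\sigma$ a double transposition and $\lambda=-1$.

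\emph{$P$ generates $\cE$.} A reflection in $M$ preserves degrees, so it preserves $\spn u$ and $\phi^\perp$ and permutes the axes. It is therefore a scalar multiple of a cyclic permutation matrix. But the eigenvalues of such a matrix are all equal or all distinct, so it is not a reflection. Hence $M=\cE$.
\end{proof}

\section{Affine projection monoids}\label{affsec}

Realise an affine space with translation space $V$ as the hyperplane $\epsilon=1$ in a vector space $V^+$, where $V=\epsilon^\perp$. The \emph{affine projections} of \cite[\S6]{F} are then the maps $[v,f]$ on $V^+$ with $v\in V$. So Theorem~\ref{main}, applied to $V^+$, classifies all finite affine projection monoids in characteristic zero. Restricting such a monoid to $V$ gives its \emph{underlying linear monoid}.

Fayers gives two families of finite examples. The monoid $\cC_n$ acts on the affine hyperplane $x_0+\dots+x_n=1$, and is generated by the maps $[e_i-e_j,x_i]$. Given a group $\mu$ of order $t$ and a finite set $X\subset\F$, the monoid $\cD_n^t(X)$ acts on $\F^n$. It is generated by the maps which replace one coordinate $x_i$ either with $zx_j$, where $j\neq i$ and $z\in\mu$, or with a constant from $X$. He asks whether there are finite affine projection monoids of an essentially different kind. When the underlying linear monoid is irreducible, there are not.

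\begin{thm}
Suppose $\chr\F=0$, and $M$ is a finite affine projection monoid in dimension $n$ whose underlying linear monoid is irreducible. Then either $M$ has a fixed point, and so is equivalent to a linear projection monoid, or $M$ is affinely equivalent to a submonoid of $\cC_n$ or of some $\cD_n^t(X)$.
\end{thm}

\begin{proof}
Assume there is no fixed point. Apply Lemma~\ref{irr} to the restrictions to $V$ of the generating projections. A directed path between two kernels lifts to the graph of $M$, so $M$ has a single block. Moreover $\spn K=V$ and $I^\perp\cap V=0$. A non-zero element of $I^\perp$ would now give a fixed point, so $I$ spans $(V^+)^*$. The block is therefore degenerate, and by Theorem~\ref{main} it is graphic or cographic. Note that $\epsilon$ is a non-zero element of $\spn I$ which vanishes on $K$.

Suppose the block is graphic. By Lemma~\ref{relation}, any linear combination of the images which vanishes on $K$ is a multiple of the one giving $\epsilon$. So $I$ is a basis. After rescaling, $\epsilon=\sum_ff$ and every kernel has the form $e_i-e_j$. Hence $M\leq\cC_n$.

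Suppose the block is cographic. If $K$ were linearly dependent, then every image would have degree $2$ by the dual of Lemma~\ref{relation}. The definition of a cographic block would then give $\spn I\cap K^\perp=0$, which is false. So $K$ is a basis of $V$, and the functionals $\phi_v$ of \eqref{coords} are affine coordinates in which the kernels are the axis directions. An image of degree $2$ defines a hyperplane $\phi_v=z\phi_w$ with $z\in\mu$. An image of degree $1$ is proportional to $\phi_v-c\epsilon$ for some $c\in\F$, so defines a hyperplane $\phi_v=c$. Hence $M\leq\cD_n^{|\mu|}(X)$, where $X$ is the set of constants $c$ which occur.
\end{proof}

\end{document}
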